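\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\zz}{{\bf Z}}
\newcommand{\Fl}{{\bf F}_l}
\newcommand{\af}{{\bf A}^1}
\newcommand{\Gm}{{\bf G}_m}
\newcommand{\Aff}{\mathit{Aff}}
\newcommand{\Sma}{\mathit{SmAff}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\colim}{\operatorname{colim}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\tM}{\tilde M}
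\newcommand{\tH}{\tilde H}

\begin{document}
\begin{center}
{\bf\Large Unstable operations in the motivic cohomology\\[1mm] of varieties}
\vspace{3mm}

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $k$ be a perfect field and $l$ a prime different from its characteristic. We study natural transformations $H^{p,q}(-,\zz/l)\to H^{r,s}(-,\zz/l)$ which are given only on varieties and are not assumed to be stable or additive. On affine varieties they correspond bijectively, in all bidegrees, to the motivic cohomology classes of the Eilenberg-MacLane space $K(\zz/l,p,q)$. On smooth affine varieties the same holds if and only if $p\le q$, and in this range the Eilenberg-MacLane space is a filtered colimit of such varieties. For $s<2q$ we show that every operation which preserves zero is a Steenrod operation: on affine varieties if $p\ge q$, and on smooth affine varieties if $p=q$ or $p=q+1$.
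\end{abstract}

{\em\small MSC2020 14F42, 19E15, 55S05}

\tableofcontents
\parskip=0.1in

\setcounter{section}{-1}
\section{Introduction}

The subject of this paper is the classification of operations in the mod $l$ motivic cohomology of varieties. The main results are Theorem \ref{main}, which compares these operations with the cohomology of Eilenberg-MacLane spaces, and Theorem \ref{steenrod}, which identifies them with Steenrod operations in a range of weights.

Fix a perfect field $k$ and a prime $l\ne char(k)$. Motivic cohomology has coefficients in $\zz/l$ throughout. We write $K_{p,q}$ for the space $K(\zz/l,p,q)$ which represents $H^{p,q}$, and $\cA^{*,*}$ for the motivic Steenrod algebra of \cite{Red}. Voevodsky proved in \cite[Th. 3.49]{EM} that in characteristic zero
\begin{equation}\label{voev}
\lim{}_n\,\tH^{*+2n,*+n}(K_{2n,n})=\cA^{*,*}.
\end{equation}
Hoyois, Kelly and {\O}stv{\ae}r \cite{HKO} extended this to all characteristics different from $l$ (see also \cite{Hu}), and Bachmann and Hopkins \cite{BH} settled the case of characteristic $l$.

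To recognize an operation by means of (\ref{voev}) one needs a good deal of data. The operation must be given in arbitrarily large weights, it must commute with suspensions, and it must be defined on all {\em simplicial} smooth schemes. We ask what remains true without these assumptions. Let $C$ be the category $\Aff$ of affine schemes of finite type over $k$ or its subcategory $\Sma$ of smooth ones. An {\em operation on $C$} is a natural transformation $H^{p,q}\to H^{r,s}$ of functors from $C^{op}$ to sets, for a single choice of $p,q,r,s$. Denote the set of operations by $\Op_C(p,q;r,s)$. Pulling back defines a map
$$ev_C:H^{r,s}(K_{p,q})\to \Op_C(p,q;r,s).$$
Since $K_{p,q}$ is not an object of $C$, the Yoneda lemma says nothing about this map. Theorem \ref{main} asserts the following for $p,q\ge0$.
\begin{enumerate}
\item The map $ev_{\Aff}$ is always bijective.
\item The map $ev_{\Sma}$ is bijective for all $r,s$ if and only if $p\le q$.
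\end{enumerate}
Now let $q\ge 1$ and $s<2q$. Theorem \ref{steenrod} asserts that an operation $\theta$ with $\theta(0)=0$ is given by an element of $\cA^{r-p,s-q}$ in each of the following cases:
$$C=\Aff,\ \ p\ge q;\qquad\qquad C=\Sma,\ \ p=q\ \text{ or }\ p=q+1.$$
The bound on $s$ cannot be raised in general (Remark \ref{sharp}). As a consequence, $\cA^{*,*}$ is already the algebra of operations on the groups $H^{n,n}$ of smooth affine varieties which commute with the single suspension by $\Gm$ (Corollary \ref{gm}).

In Section \ref{s1} we construct geometric models. For $p\le q$, which includes the range $p<q$ where the symmetric power model of \cite{EM} is not available, we show that $K_{p,q}$ is $\af$-equivalent to a filtered colimit of smooth affine schemes. For $K_{1,1}=B\mu_l$ such a model is due to Morel and Voevodsky \cite{MV} and Totaro \cite{To}. Our construction combines two older ideas. One is the realization of a simplicial object by gluing affine simplices, as in \cite{Ja}. The other is the passage from arbitrary algebras to smooth ones through henselian surjections, as in \cite[Appendix A]{EHKSY}; here it rests on Gabber's theorem \cite{Ga}. The contrast between $K_{n,n}$ and $K_{2n,n}$ also appears in \cite{App}, which studies weak approximations of these spaces by smooth projective varieties. To classify operations we need a filtered system through which every class on every smooth affine scheme factors.

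In Section \ref{s2} we compute the motive of $K_{p,q}$ in weights less than $2q$, for all $p\ge q\ge1$. The argument refines the proof of (\ref{voev}) in \cite{EM}. For $p=2q$, estimates of this kind are part of the work of Asok, Bachmann and Hopkins \cite{ABH}.

Section \ref{s3} contains the applications to operations. The case $p=q+1$ needs a separate argument, since the smooth models of Section \ref{s1} are no longer available. The closest classification results of which we are aware are those of Guillou and Weibel \cite{GW} for etale cohomology and some motivic bidegrees, which concern simplicial schemes, of Vial \cite{Via} for Milnor K-theory, of Riou \cite{Ri} for $K_0$, and of Vishik \cite{Vis} for Chow groups and algebraic cobordism of smooth varieties in characteristic zero.

The statement one would most like to have is that $ev_{\Sma}$ is surjective in all bidegrees. We do not prove this. It is trivial for $p>2q$ and we establish it for $p\le q$, but in the strip $q<p\le 2q$ we obtain it only for $p=q+1$ and $s<2q$. Our argument uses the injectivity of the map from motivic to etale cohomology, which fails in general for $p\ge q+2$.

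\section{Affine models}\label{s1}

\subsection{Presheaves and their motives}

We use the language of $\infty$-categories. Let $C$ be $\Aff$ or $\Sma$, and let $\cS(C)$ be the category of $\af$-invariant presheaves of spaces on $C$. No topology is imposed. The localization functor from presheaves to $\cS(C)$ is
$$\Sing W=|W(-\times\Delta^{\bullet}_k)|,$$
where $\Delta^n_k$ is the affine simplex. We regard $Z\in C$ as the object $\Sing Z$ of $\cS(C)$. These objects are compact generators, and every morphism between two of them is homotopic to a morphism of schemes.

\begin{definition}
An object $W$ of $\cS(C)$ is called approximable if every morphism from a compact object to $W$ factors through an object of $C$.
\end{definition}

Let $C/W$ be the full subcategory of $\cS(C)_{/W}$ formed by the morphisms $Z\to W$ with $Z\in C$.

\begin{lemma}\label{filtered}
If $W$ is approximable then $C/W$ is filtered and $W=\colim_{C/W}Z$. Conversely, a filtered colimit of objects of $C$ is approximable. In particular, finite products of approximable objects are approximable.
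\end{lemma}
\begin{proof}
Any $W$ is the colimit of the filtered category of compact objects over $W$. A full subcategory of a filtered category which receives a morphism from every object is filtered and cofinal. This gives the first assertion. The second follows from compactness, and the third from the first two.
\end{proof}

Let $DM$ be the unbounded category of effective motives over $k$ with coefficients in $\Fl$. For a presheaf $W$ on $\Sma$ set
$$M(W)=\colim_{Y\to W}M(Y),\qquad H^{r,s}(W)=\Hom(M(W),\Fl(s)[r]),$$
with $H^{r,s}=0$ for $s<0$. The functor $M$ preserves colimits, takes products to tensor products, and inverts $\af$- and Nisnevich equivalences. For pointed $W$ the reduced versions are denoted by $\tM$ and $\tH$.

\begin{lemma}\label{nophantom}
Let $M=\colim M_i$ be a filtered colimit of compact objects of $DM$. Suppose that $M$ is a direct summand of a direct sum of compact objects. Then for every $N$ the map $\Hom(M,N)\to\lim\Hom(M_i,N)$ is bijective.
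\end{lemma}
\begin{proof}
Let $h(M)$ be the restriction of $\Hom(-,M)$ to compact objects. Then $h(M)=\colim h(M_i)$, so the limit in question is $\Hom(h(M),h(N))$. The map $\Hom(M,N)\to\Hom(h(M),h(N))$ is bijective for compact $M$, and this property passes to direct sums and direct summands.
\end{proof}

By a Milnor square we mean a pull-back square of $k$-algebras $A=A'\times_{B'}B$ in which $B\to B'$ is surjective.

\begin{definition}
An excisive theory is a functor from commutative $k$-algebras to spaces which commutes with filtered colimits, inverts the maps $A\to A[t]$, takes the zero ring to a point and takes Milnor squares to pull-back squares.
\end{definition}

We will use the following known results. Here $p,q\ge 0$.
\begin{enumerate}
\item[(E)] The functor $\cK^{et}_{p,q}(A)=\Omega^{\infty}(R\Gamma_{et}(\Spec A,\mu_l^{\otimes q})[p])$ is an excisive theory; for excision see \cite[Th. 5.4]{BM}. It inverts $A\to A/I$ for every henselian pair $(A,I)$ \cite{Ga}.
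\item[(M)] Define the motivic cohomology of a $k$-algebra by the pull-back of the motivic Eilenberg-MacLane spectrum from $k$. The associated functor $\cK_{p,q}$, with $\pi_0\cK_{p,q}=H^{p,q}$, is an excisive theory \cite{EHIK}. Its restriction to $\Sma$ is $K_{p,q}$.
\item[(S)] For $Z\in\Aff$ let $h_Z$ be the presheaf on $\Sma$ represented by $Z$. Then $M(h_Z)$ is Voevodsky's motive of $Z$ (\cite[Th. 1.21]{EM}, \cite[\S3.1]{HKO}). This motive is compact and $H^{r,s}(Z)=H^{r,s}(h_Z)$ (\cite{Ke}, \cite{CD}).
\item[(B)] For smooth $Y$ the map $H^{i,q}(Y)\to H^i_{et}(Y,\mu_l^{\otimes q})$ is bijective for $i\le q$ and injective for $i=q+1$ \cite{BK}.
\item[(V)] For smooth $Y$ a class in $H^{i,q}(Y)$ is zero if $i>2q$, and is Zariski locally zero if $i>q$ \cite{MVW}.
\end{enumerate}
Thus on singular schemes we work with the suspension-stable form of motivic cohomology, not with the groups $H_{un}$ of \cite{EM}.

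Suppose that $k$ is algebraically closed. Then the etale sheafification of $K_{p,q}$ is the constant sheaf on the topological space $K(\zz/l,p)$, and (B) gives
\begin{equation}\label{etale}
H^{r,s}(K_{p,q})\cong H^r(K(\zz/l,p),\Fl)\qquad\text{for }s\ge r\ge 0.
\end{equation}

\subsection{The ring of a finite complex}

A {\em cell complex} is a simplicial presheaf on $C$ built from the empty presheaf by successive push-outs along maps $X\times\partial\Delta^n\to X\times\Delta^n$. Here $X\in C$ and $\Delta^n$ is the simplicial simplex. A {\em finite complex} is one with finitely many cells. Every presheaf of spaces is represented by a cell complex, and a cell complex is the filtered union of its finite subcomplexes. Hence every compact object of $\cS(C)$ is a retract of the localization of a finite complex.

For a simplicial presheaf $P$ let $el(P)$ be the category of maps $X\times\Delta^n\to P$, that is, the category of elements of $P$ as a presheaf on $C\times\Delta$. Set
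$$R(P)=\lim{}_{el(P)^{op}}\,\cO(X\times\Delta^n_k).$$
The functor $R$ takes colimits to limits. For $Z\in C$, homomorphisms $\cO(Z)\to R(P)$ are the same as maps of simplicial presheaves $P\to\Sing Z$. The ring $R(P)$ need not be noetherian, even for finite $P$.

Let $\cK$ be an excisive theory and $K$ its restriction to $C$. Since $P$ is the homotopy colimit over $el(P)$ of the schemes $X$, we get a map, natural in $P$,
$$c_P:\cK(R(P))\to\lim{}_{el(P)^{op}}K(X\times\Delta^n_k)\simeq\lim{}_{el(P)^{op}}K(X)=\Map(P,K).$$

\begin{proposition}\label{realize}
For a finite complex $P$ the map $c_P$ is an equivalence.
\end{proposition}
\begin{proof}
For empty $P$ both sides are points. For $P=X\times\Delta^n$ the category $el(P)$ has a final object and the claim is clear. We now use induction, first on the largest dimension of a cell and then on the number of cells. Let $P$ be obtained from $P'$ by attaching $X\times\Delta^n$. Then
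$$R(P)=R(P')\times_{R(X\times\partial\Delta^n)}\cO(X\times\Delta^n_k).$$
The simplicial ring $\cO(X\times\Delta^{\bullet}_k)$ has $\pi_0=0$, so it is a contractible Kan complex. Therefore $\cO(X\times\Delta^n_k)\to R(X\times\partial\Delta^n)$ is surjective and the square above is a Milnor square. Thus both the source and the target of $c$ take the push-out which defines $P$ to a pull-back. At the other three corners $c$ is an equivalence, by the case of $X\times\Delta^n$ and the inductive assumption.
\end{proof}

\begin{lemma}\label{hensel}
Let $Y\in\Sma$, let $R$ be an $\cO(Y)$-algebra, and put $F=\pi_0\cK^{et}_{p,q}$.
\begin{enumerate}
\item Every element of $F(R)$ comes from $F(Y')$ for some $Y'\in\Sma$ and some factorization $\cO(Y)\to\cO(Y')\to R$.
\item If $y\in F(Y)$ vanishes in $F(R)$ then there is such a factorization for which $y$ vanishes in $F(Y')$.
\end{enumerate}
\end{lemma}
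\begin{proof}
Write $R$ as a quotient of a polynomial algebra over $\cO(Y)$, possibly in infinitely many variables, and let $A$ be the henselization of this algebra along the kernel. Then $A$ is a filtered colimit of smooth $\cO(Y)$-algebras $A_i$. By (E) we have $F(R)=F(A)=\colim F(A_i)$.
\end{proof}

\subsection{Models for Eilenberg-MacLane spaces}

\begin{theorem}\label{models}
Let $p,q\ge0$.
\begin{enumerate}
\item The restriction of $\cK_{p,q}$ to $\Aff$ is approximable.
\item If $p\le q$ then $K_{p,q}$ is approximable in $\cS(\Sma)$, and hence is a filtered colimit of smooth affine schemes.
\end{enumerate}
\end{theorem}
\begin{proof}
In the first case let $\cK=\cK_{p,q}$ and $C=\Aff$. In the second let $\cK=\cK^{et}_{p,q}$ and $C=\Sma$; by (B) the restriction $K$ of $\cK$ to $C$ is then $K_{p,q}$. It is enough to factor a map $f:P\to K$ from a finite complex.

By Proposition \ref{realize}, $f=c_P(\xi)$ for some $\xi\in\pi_0\cK(R(P))$. This element comes from a class $z\in\pi_0K(Z)$ for some $Z\in C$ and some homomorphism $\cO(Z)\to R(P)$. In the first case this holds because $R(P)$ is the union of its finitely generated subalgebras. In the second it is Lemma \ref{hensel}(1) with $Y=\Spec k$.

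The homomorphism corresponds to a map $g:P\to\Sing Z$. Apply $c_{\Sing Z}$ to the image of $z$ under $\cO(Z)\to R(\Sing Z)$. We get a map $\Sing Z\to K$, and by the naturality of $c$ its composition with $g$ is $f$.
\end{proof}

For $p=q+1$ the following weaker statement survives.

\begin{proposition}\label{kill}
Let $Y\in\Sma$ and $y\in H^{q+1,q}(Y)$. Let $f:P\to Y$ be a map from a finite complex on $\Sma$ such that $f^*y=0$. Then there is a morphism $Y'\to Y$ in $\Sma$ such that $y$ vanishes on $Y'$ and $P\to\Sing Y$ lifts to $\Sing Y'$.
\end{proposition}
\begin{proof}
By Proposition \ref{realize} for $\cK^{et}_{q+1,q}$, the etale class of $y$ vanishes on $R(P)$. Lemma \ref{hensel}(2) gives a factorization $\cO(Y)\to\cO(Y')\to R(P)$ such that this class vanishes on $Y'$. By (B), $y$ itself vanishes on $Y'$.
\end{proof}

\section{Motives of Eilenberg-MacLane spaces in low weights}\label{s2}

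\subsection{Finiteness and effectivity}

An object of $DM$ is {\em $w$-effective} if it has the form $N(w)$. By the cancellation theorem \cite{Can}, such objects form a localizing tensor ideal generated by compact objects, and they admit no non-zero morphisms to $\Fl(s)[r]$ for $s<w$. Let $D_w$ be the quotient of $DM$ by this ideal. The quotient functor is monoidal and preserves colimits and compact objects. For $s<w$, morphisms to $\Fl(s)[r]$ are the same in $DM$ and in $D_w$.

Fix $q\ge1$. For $p\ge q$ put $E_p=\Fl(q)[p]\oplus\Fl(q)[p+1]$, and let $S^n$ be the symmetric power functors of \cite[\S2.2]{EM}. They are defined on motives of semi-normal quasi-projective schemes. Restriction to smooth schemes is exact and preserves Tate objects. We need three facts.
\begin{enumerate}
\item[(a)] After restriction to smooth schemes, $\bigoplus_{n\ge1}S^n(E_p)\cong\tM(K_{p,q})$. This is \cite[Th. 3.25]{EM} combined with \cite[Th. 1.21]{EM}, or with \cite[\S3.1]{HKO} in positive characteristic.
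\item[(b)] For $p\ge2q$ and $n\ge1$, the object $S^n(E_p)$ is a finite direct sum of objects $\Fl(b)[a]$ with $a\ge 2b$ and $b\ge q+\lfloor\log_ln\rfloor$. This follows from \cite[Th. 2.76]{EM}. The sum is finite because the proof of that theorem uses only finite extensions, tensor products and direct summands.
\item[(c)] For $n\ge1$, the object $S^n(E_p)$ lies in the triangulated subcategory generated by the objects $S^i(E_p)\otimes S^{n-i}(E_{p+1})$, $0\le i<n$. This is \cite[Cor. 2.39]{EM} for the cofiber sequence $E_p\to0\to E_{p+1}$.
\end{enumerate}

\begin{proposition}\label{finite}
\begin{enumerate}
\item For $p\ge q\ge1$, the motive $\tM(K_{p,q})$ is a direct sum of compact $q$-effective objects. For each $w$, all but finitely many of them are $w$-effective.
\item For all $p,q\ge0$, the motive $M(K_{p,q})$ is a direct summand of a direct sum of compact objects.
\end{enumerate}
\end{proposition}
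\begin{proof}
The function $w(n)=q+\lfloor\log_ln\rfloor$ tends to infinity and satisfies $w(i)+w(j)\ge w(i+j)$. We claim that $S^n(E_p)$ lies in the triangulated subcategory generated by the $\Fl(b)$ with $b\ge w(n)$. For $p\ge2q$ this is (b). For smaller $p$ it follows from (c) by descending induction on $p$ and ascending induction on $n$. Together with (a) this proves (1).

In (2) it remains to treat $q=0$ and $p<q$. For $q=0$ the space is locally equivalent to a simplicial set, so its motive is a sum of shifts of $\Fl$. For $p<q$, (B) shows that $K_{p,q}$ and $K_{p,p}$ become equivalent over $k'=k(\mu_l)$. The degree of $k'/k$ is prime to $l$. Hence $M(K_{p,q})$ is a direct summand of $M(K_{p,p})\otimes M(\Spec k')$.
\end{proof}

\begin{lemma}\label{bar}
For $p\ge q\ge1$ the suspension map $\tM(K_{p,q})[1]\to\tM(K_{p+1,q})$ is an isomorphism in $D_{2q}$.
\end{lemma}
\begin{proof}
By (V) the space $K_{p+1,q}$ is locally connected, so it is locally equivalent to the bar construction on its loop space $K_{p,q}$. The skeletal filtration has quotients with motives $\tM(K_{p,q})^{\otimes n}[n]$, $n\ge1$. For $n\ge2$ they are $2q$-effective by Proposition \ref{finite}(1).
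\end{proof}

\subsection{The stable range}

We recall some results of \cite[\S\S6, 12, 13]{Red}. The dual Steenrod algebra has a basis of monomials $\alpha$ in elements $\tau_i$ ($i\ge0$) and $\xi_j$ ($j\ge1$), with each $\tau_i$ occurring at most once. These elements have bidegrees $(2l^i-1,l^i-1)$ and $(2l^j-2,l^j-1)$, and one sets $\xi_0=1$. Write $(p_\alpha,q_\alpha)$ for the bidegree of $\alpha$. The dual operations $\rho_\alpha\in\cA^{p_\alpha,q_\alpha}$ form a basis of $\cA^{*,*}$ as a left $H^{*,*}(k)$-module.

The motive of $B\mu_l$ is a direct sum of Tate objects, dual to the classes $u^{\epsilon}v^n$, where $\epsilon\in\{0,1\}$, $u\in H^{1,1}$ and $v=\beta u$. If $k$ is algebraically closed then $H^{*,*}(k)=\Fl[\tau]$ with $\tau\in H^{0,1}$, and the operations are $\tau$-linear. In this case the total operation $\lambda(x)=\sum_\alpha\rho_\alpha(x)\otimes\alpha$ is multiplicative, up to the usual signs, and
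\begin{equation}\label{coaction}
\lambda(u)=u\otimes1+\sum_{i\ge0}v^{l^i}\otimes\tau_i,\qquad
\lambda(v)=\sum_{j\ge0}v^{l^j}\otimes\xi_j .
\end{equation}
The second formula holds for the first Chern class of any line bundle.

Set
$$\Lambda_{p,q}=\bigoplus_{q_\alpha<q}\Fl(q+q_\alpha)[p+p_\alpha].$$
This sum is finite. Let $\phi_{p,q}:\tM(K_{p,q})\to\Lambda_{p,q}$ be the morphism with components $\rho_\alpha(\iota)$, where $\iota$ is the canonical class.

\begin{theorem}\label{range}
For $p\ge q\ge1$ the morphism $\phi_{p,q}$ is an isomorphism in $D_{2q}$. In particular, for $s<2q$ the map $\theta\mapsto\theta(\iota)$ is a bijection
$$\cA^{r-p,s-q}\to\tH^{r,s}(K_{p,q}).$$
\end{theorem}

The proof uses the following test classes.

\begin{lemma}\label{test}
Let $k$ be algebraically closed, $q\ge1$, $\alpha$ a monomial and $p\ge p_\alpha+2q$. There exist a pointed space $W$ such that $\tH^{*,*}(W)$ is free over $\Fl[\tau]$, a class $x\in\tH^{p,q}(W)$, and a member $m$ of a homogeneous basis of $\tH^{*,*}(W)$ with the following properties.
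\begin{enumerate}
\item The weight of $m$ is at least $q+\min(q_\alpha,q)$.
\item There is an $e\ge0$ such that for every operation $\theta=\sum c_\gamma\rho_\gamma$ the coefficient of $m$ in $\theta(x)$ is $\pm\tau^ec_\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B'$ be the simplicial set $K(\zz/l,1)$. Its motivic cohomology is free on the classes $(u')^{\epsilon}(v')^n$, which have weight zero. The natural map $B'\to B\mu_l$ pulls $u$ and $v$ back to $\tau u'$ and $\tau v'$. Hence (\ref{coaction}) holds for $u'$ and $v'$ once each $v^{l^i}$ is replaced by $\tau^{l^i-1}(v')^{l^i}$.

Write $\alpha$ as a product of factors $\tau_i$ and $\xi_j$. If at least $q$ of them have positive weight, mark $q$ such factors. Otherwise mark all factors of positive weight and add marked factors $\xi_0$ until $q$ factors are marked. Let $B$ be the product of one copy of $B\mu_l$ for each marked factor and one copy of $B'$ for each unmarked factor. On the copy of a factor $\tau_i$ take the class $u$ or $u'$, and on the copy of a factor $\xi_j$ take $v$ or $v'$.

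The external product of these classes has weight $q$ and degree at most $p_\alpha+2q$. Let $x$ be its simplicial suspension to degree $p$, and $W$ the corresponding suspension of $B_+$. Let $m$ be the suspension of the monomial which contains the $l^i$-th power of $v$ or $v'$ on the copy of each factor $\tau_i$ or $\xi_i$. Its weight is $q$ plus the total weight of the marked factors, which gives (1). By multiplicativity the coefficient of $m$ in $\lambda(x)$ is $\pm\tau^e\alpha$, which gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{range}]
By Lemma \ref{bar} and the stability of the $\rho_\alpha$, it is enough to prove the theorem for one value of $p$. For $p\ge2q$, (a) and (b) give $\tM(K_{p,q})=N_p\oplus N'_p$, where $N_p$ is a finite sum of objects $\Fl(b)[a]$ with $b<2q$ and $N'_p$ is $2q$-effective. Lemma \ref{bar} shows that $N_{p+1}\cong N_p[1]$. So there is a $d\ge0$, independent of $p$, such that $a\le p+d$ for all summands $\Fl(b)[a]$ of $N_p$ and of $\Lambda_{p,q}$. Take $p=d+2q$.

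We must show that $N_p\to\Lambda_{p,q}$ is an isomorphism. For a morphism between finite sums of Tate objects this may be checked after a field extension \cite[Cor. 2.70]{EM}, so we assume that $k$ is algebraically closed. The cohomology of each side is then a free $\Fl[\tau]$-module with generators of degree $r\le p+d$ and weight less than $2q$. It is therefore enough to show that for $r\le p+d$ the map
$$\psi:\cA^{r-p,*-q}\to\tH^{r,*}(K_{p,q}),\qquad \theta\mapsto\theta(\iota),$$
is bijective in weights less than $2q$.

Lemma \ref{test} applies to all monomials of degree $r-p$. It shows that $\psi$ is injective. The source and the target of $\psi$ are free graded $\Fl[\tau]$-modules. Since $r<2p$, formula (\ref{etale}) and the theorem of Cartan and Serre show that both have the same rank, namely the dimension of the topological Steenrod algebra in degree $r-p$. Hence $\psi$ is bijective in large weights.

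Let $y\in\tH^{r,s}(K_{p,q})$ with $s<2q$. Then $\tau^ny=\theta(\iota)$ for some $n$ and some $\theta=\sum c_\alpha\rho_\alpha$. Suppose that $q_\alpha>s-q$, and take $x$ and $m$ as in Lemma \ref{test}. The weight of $m$ exceeds $s$, so $m$ does not occur in the class $y(x)$. Then it does not occur in $\theta(x)=\tau^ny(x)$, and $c_\alpha=0$. For the remaining $\alpha$ the coefficient $c_\alpha$ has weight $s+n-q-q_\alpha\ge n$. Thus $\theta=\tau^n\theta'$ and $y=\theta'(\iota)$.
\end{proof}

\section{Operations on varieties}\label{s3}

\subsection{The classification}

\begin{theorem}\label{main}
Let $k$ be a perfect field, $l\ne char(k)$ a prime, and $p,q\ge0$.
\begin{enumerate}
\item The map $ev_{\Aff}:H^{r,s}(K_{p,q})\to\Op_{\Aff}(p,q;r,s)$ is bijective for all $r,s$.
\item If $p\le q$ then $ev_{\Sma}:H^{r,s}(K_{p,q})\to\Op_{\Sma}(p,q;r,s)$ is bijective for all $r,s$.
\item If $p>q$ then there are $r,s$ for which $ev_{\Sma}$ is not injective.
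\end{enumerate}
\end{theorem}
\begin{proof}
In cases (1) and (2) let $K$ be the restriction of $\cK_{p,q}$ to the relevant category $C$. An object of $C/K$ is a scheme $Z$ with a point of $K(Z)$, and it determines a class $z\in H^{p,q}(Z)$. Every morphism of $C/K$ lies over the homotopy class of a morphism of schemes $f:Z'\to Z$. Such an $f$ occurs if and only if $f^*z=z'$. Therefore
$$\Op_C(p,q;r,s)=\lim{}_{(C/K)^{op}}H^{r,s}(Z).$$
By Theorem \ref{models} and Lemma \ref{filtered}, the category $C/K$ is filtered and $K=\colim\Sing Z$. Filtered colimits in $\cS(C)$ are computed objectwise, so we may restrict this equality to $\Sma$. We get $M(K_{p,q})=\colim M(h_Z)$. Assertions (1) and (2) now follow from (S), Proposition \ref{finite}(2) and Lemma \ref{nophantom}.

For (3) it is enough, by (V), to find a non-zero class in $H^{r,s}(K_{p,q})$ with $r>2s$. If $p>2q$ take $\iota$. Otherwise let $j=2q-p$, so that $0\le j<q$, and let $\alpha=\tau_0\cdots\tau_j$. The class $\rho_\alpha(\iota)$ has $r=2s+1$. To see that it is non-zero we may assume that $k$ is algebraically closed. The class $u_1\cdots u_{j+1}v_{j+2}\cdots v_q$ on $(B\mu_l)^q$ has bidegree $(p-1,q)$. By (\ref{coaction}), $\rho_\alpha$ is non-zero on it, and hence on its simplicial suspension.
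\end{proof}

Taking $q=p$ and $s=r$ and using (\ref{etale}) we get the following.

\begin{cor}\label{etaleops}
Let $k$ be algebraically closed. The natural transformations $H^p_{et}(-,\zz/l)\to H^r_{et}(-,\zz/l)$ on smooth affine $k$-schemes correspond bijectively to the elements of $H^r(K(\zz/l,p),\zz/l)$.
\end{cor}

\begin{remark}
By the Jouanolou-Thomason device, operations on $\Sma$ are the same as operations on all smooth separated schemes of finite type. Semi-normalization is functorial and does not change motivic cohomology, so in Theorem \ref{main}(1) one may replace $\Aff$ by the category of semi-normal affine schemes. A semi-normal version of (\ref{voev}) was proposed in the introduction to \cite{EM}.
\end{remark}

Call an operation {\em pointed} if it takes zero to zero. Every operation is the sum of a pointed operation and a constant from $H^{r,s}(k)$.

\begin{theorem}\label{steenrod}
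Let $q\ge1$ and $s<2q$. In each of the following cases, every pointed operation $H^{p,q}\to H^{r,s}$ on $C$ is given by an element of $\cA^{r-p,s-q}$:
\begin{enumerate}
\item $C=\Aff$ and $p\ge q$;
\item $C=\Sma$ and $p=q$;
\item $C=\Sma$ and $p=q+1$.
\end{enumerate}
In the first two cases this element is unique.
\end{theorem}
\begin{proof}
Cases (1) and (2) follow from Theorems \ref{main} and \ref{range}. Case (3) is proved in Section \ref{next}.
\end{proof}

\begin{remark}\label{sharp}
Let $l$ be odd and $q$ even. The square $H^{q,q}\to H^{2q,2q}$ is not additive, as one sees on $\Gm^q\times\Gm^q$. So Theorem \ref{steenrod} does not extend to $s=2q$.
\end{remark}

\subsection{The case $p=q+1$}\label{next}

In this section $q\ge1$ and $p=q+1$. We abbreviate $K=K_{p,q}$, $\Lambda=\Lambda_{p,q}$ and $D=D_{2q}$. Operations are operations on $\Sma$ with source $H^{p,q}$. We first show that the value of a pointed operation on a class $w$ lies in the ideal generated by the $\rho_\alpha(w)$. We then show that the coefficients can be taken to be constants.

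Call $W\in\cS(\Sma)$ {\em tame} if it is approximable and $M(W)$ is a direct sum of compact objects, all but finitely many of which are $2q$-effective. The motive of a tame object is compact in $D$. Smooth affine schemes are tame, and so are finite products of tame objects. The spaces $K_{n,n}$, $n\ge1$, are tame by Theorem \ref{models} and Proposition \ref{finite}.

For tame $W$, Lemma \ref{nophantom} gives $H^{r,s}(W)=\lim_{Y\to W}H^{r,s}(Y)$, with $Y$ in $\Sma$. Hence every operation extends uniquely to a natural transformation on tame objects.

Let $\Omega$ be the set of monomials $\alpha$ with $q_\alpha<q$ which contain at most $q-1$ factors $\tau_i$.

\begin{lemma}\label{ideal}
Let $\theta$ be a pointed operation with target $H^{r,s}$, $s<2q$. Let $W$ be tame and $w\in H^{p,q}(W)$. Then
$$\theta(w)=\sum_{\alpha\in\Omega}a_\alpha\,\rho_\alpha(w)$$
for some classes $a_\alpha$ on $W$ of weight $s-q-q_\alpha$. In particular, every operation whose target has weight less than $q$ is constant.
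\end{lemma}
\begin{proof}
For a presheaf $W$ over $K$, the graph $W\to W\times K$ and $\phi_{p,q}$ define a morphism $M(W)\to M(W)\otimes\Lambda$. Denote its fiber by $F(W)$. We claim that $\theta(w)$ vanishes on $F(W)$.

Suppose first that $W=Y$ is a smooth affine scheme. Let $\Phi=Y\times_K*$, formed in presheaves. The graph takes $\Phi$ to $Y\times *$ and so induces a morphism
$$cone(M(\Phi)\to M(Y))\to M(Y)\otimes\tM(K).$$
This is an isomorphism in $D$. Indeed, both sides satisfy Zariski descent in $Y$, so by (V) we may assume that $w=0$. Then $\Phi=Y\times K_{q,q}$, and our morphism is the map of Lemma \ref{bar} tensored with $M(Y)$. By Theorem \ref{range} we conclude that $M(\Phi)\cong F(Y)$ in $D$, compatibly with the morphisms to $M(Y)$.

In particular $M(\Phi)$ is compact in $D$. Represent $\Phi$ by a cell complex over $Y$. Then for some finite subcomplex $P$ the morphism $M(P)\to M(\Phi)$ has a section in $D$. Since $w$ vanishes on $P$, Proposition \ref{kill} factors $M(P)\to M(Y)$ through the motive of a smooth affine $Y$-scheme $Y'$ on which $w=0$. On $Y'$ we have $\theta(w)=\theta(0)=0$. This proves the claim for $Y$.

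For tame $W$, the object $F(W)$ is the filtered colimit of the $F(Y)$ over $Y\to W$. It is compact in $D$, so some $F(Y)\to F(W)$ has a section in $D$. The claim follows.

Thus $\theta(w)$ factors through $M(W)\otimes\Lambda$. By the cancellation theorem this gives the required formula, with the sum taken over all $\alpha$ such that $q_\alpha<q$. If $\alpha\notin\Omega$ then the degree of $\rho_\alpha(w)$ exceeds twice its weight. This class vanishes on all smooth $Y\to W$ by (V), and hence on $W$. Finally, for $s<q$ all the $a_\alpha$ have negative weight and are zero.
\end{proof}

\begin{lemma}\label{probe}
There exist a pointed tame object $T$ with $1$-effective reduced motive, a class $x_0\in\tH^{p,q}(T)$, and morphisms in $D$
$$h_\alpha:\Fl(q+q_\alpha)[p+p_\alpha]\to\tM(T),\qquad\alpha\in\Omega,$$
such that $\rho_\gamma(x_0)\circ h_\alpha=\delta_{\alpha\gamma}$ for all $\alpha,\gamma\in\Omega$.
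\end{lemma}
\begin{proof}
Let $J$ be an affine scheme which is a torsor under a vector bundle on ${\bf P}^{2q}$. Choose a rational point of $J$ and let $z\in H^{2,1}(J)$ be the hyperplane class. If $q=1$ then $\Omega=\{1\}$ and we take $T=J$, $x_0=z$. For $q\ge2$ take
$$T=K_{q-1,q-1}\times J,\qquad x_0=\iota\cdot z.$$

Suppose that $\alpha=\alpha'\xi_j$ with $j\ge1$, and fix one such factorization. Then $q_{\alpha'}<q-1$. By Theorem \ref{range}, the cone of $\phi_{q-1,q-1}(l^j)[2l^j]$ is $(2q-2+l^j)$-effective, so this morphism is invertible in $D$. Restrict its inverse to the summand indexed by $\alpha'$, and embed $\Fl(l^j)[2l^j]$ in $M(J)$ as the summand dual to $z^{l^j}$. This defines $h_\alpha$.

Otherwise $\alpha=\tau_{i_1}\cdots\tau_{i_n}$ with $n\le q-1$. The class $u_1\cdots u_{q-1}$ defines a morphism $M((B\mu_l)^{q-1}\times J)\to M(T)$. Let $h_\alpha$ be its restriction to the summand dual to
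$$v_1^{l^{i_1}}\cdots v_n^{l^{i_n}}u_{n+1}\cdots u_{q-1}z.$$

Consider the matrix with entries $\rho_\gamma(x_0)\circ h_\alpha\in H^{p_\gamma-p_\alpha,q_\gamma-q_\alpha}(k)$. An entry with $q_\gamma\le q_\alpha$ vanishes unless $\alpha$ and $\gamma$ have the same bidegree. If they do, the entry lies in $\Fl$ and can be computed over the algebraic closure. The multiplicativity of $\lambda$ and (\ref{coaction}) show, for both kinds of $\alpha$, that it equals $\pm\delta_{\alpha\gamma}$. So the matrix is triangular and invertible. It remains to compose the family $(h_\alpha)$ with its inverse.
\end{proof}

For a class $g\in H^{r,s}(W\times T)$ with $s<2q$, composition with $Id\otimes h_\gamma$ defines the slant product
$$g/h_\gamma\in H^{r-p-p_\gamma,\,s-q-q_\gamma}(W).$$
It is natural in $W$ and is zero if $s<q$.

\begin{proof}[Proof of Theorem \ref{steenrod}(3)]
Let $\theta$ be a pointed operation with target $H^{r,s}$, $s<2q$. For $\gamma\in\Omega$, $Y\in\Sma$ and $y\in H^{p,q}(Y)$, consider the class $y+x_0$ on $Y\times T$. The rule $y\mapsto\theta(y+x_0)/h_\gamma$ is an operation whose target has weight less than $q$. By Lemma \ref{ideal} it is constant:
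\begin{equation}\label{const}
\theta(y+x_0)/h_\gamma=c_\gamma\in H^{*,*}(k).
\end{equation}
The same equality then holds for classes $y$ on tame objects.

Let $X\in\Sma$ and $x\in H^{p,q}(X)$. On $W=X\times T^q$ put $w=x+x_1+\dots+x_q$, where $x_i$ is the pull-back of $x_0$ from the $i$-th copy of $T$. By Lemma \ref{ideal},
\begin{equation}\label{expand}
\theta(w)=\sum_{\alpha\in\Omega}a_\alpha\,\big(\rho_\alpha(x)+\rho_\alpha(x_1)+\dots+\rho_\alpha(x_q)\big),
\end{equation}
where the $a_\alpha$ have weight less than $q$.

The base point of $T$ splits $M(W)$ into summands $M(X)\otimes\tM(T)^{\otimes I}$, indexed by the subsets $I$ of $\{1,\dots,q\}$. Let $a_\alpha^I$ be the corresponding components of $a_\alpha$. The product of an $I$-component and an $I'$-component is an $(I\cup I')$-component. Since $\tM(T)$ is $1$-effective, $a_\alpha^I=0$ for $|I|=q$.

Choose $I$ of the largest cardinality such that $a_\alpha^I\ne0$ for some $\alpha$; if all the $a_\alpha$ vanish, let $I=\emptyset$. Choose $j\notin I$ and put $I'=I\cup\{j\}$. Since all the $a_\alpha^{I'}$ vanish, the $I'$-component of the right hand side of (\ref{expand}) is
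$$\sum_{\alpha\in\Omega}\ \sum_{i\in I'}a_\alpha^{I'-\{i\}}\rho_\alpha(x_i).$$
Take the slant product with $h_\gamma$ in the $j$-th copy of $T$. A term with $i\ne j$ involves this copy only through a class of weight less than $q$, so it contributes zero. By Lemma \ref{probe}, the terms with $i=j$ give $\epsilon_\gamma a_\gamma^I$, where the sign $\epsilon_\gamma$ depends only on the bidegrees. By (\ref{const}), the same procedure applied to the left hand side of (\ref{expand}) gives the $I$-component of the constant $c_\gamma$.

If $I\ne\emptyset$ this component is zero for every $\gamma$, contrary to the choice of $I$. Hence $I=\emptyset$ and $a_\gamma=\epsilon_\gamma c_\gamma$. Restricting (\ref{expand}) to $X$ along the base point of $T^q$ we get
$$\theta(x)=\sum_{\gamma\in\Omega}\epsilon_\gamma c_\gamma\,\rho_\gamma(x),$$
and the coefficients do not depend on $X$ or $x$.
\end{proof}

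\subsection{Application to $\Gm$-stable operations}

Let $\{t\}\in H^{1,1}(\Gm)$ be the class of the coordinate.

\begin{cor}\label{gm}
Let $a,b\in\zz$. Let $\theta_n:H^{n,n}\to H^{n+a,n+b}$, $n\ge0$, be operations on $\Sma$ such that
$$\theta_{n+1}(x\times\{t\})=\theta_n(x)\times\{t\}$$
on $X\times\Gm$ for all $X\in\Sma$ and $x\in H^{n,n}(X)$. Then there is a unique element of $\cA^{a,b}$ which induces all the $\theta_n$.
\end{cor}
\begin{proof}
Restriction to $t=1$ shows that $\theta_n$ is pointed for $n\ge1$. For $n>\max(b,0)$, Theorem \ref{steenrod}(2) shows that $\theta_n$ is induced by a unique $\psi_n\in\cA^{a,b}$. External multiplication by $\{t\}$ is injective and commutes with Steenrod operations. So an element which induces $\theta_{n+1}$ also induces $\theta_n$. Hence all the $\psi_n$ are equal, and their common value induces the whole family.
\end{proof}

\begin{thebibliography}{99}
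\parskip=0pt

\bibitem{App} {\em Approximations of Eilenberg-MacLane spaces by smooth projective varieties}. Preprint, arXiv:2203.15768, 2022.

\bibitem{ABH} A.~Asok, T.~Bachmann and M.~J.~Hopkins. On ${\bf P}^1$-stabilization in unstable motivic homotopy theory. arXiv:2306.04631.

\bibitem{BH} T.~Bachmann and M.~J.~Hopkins. Motivic Eilenberg--Mac Lane spaces at the characteristic. arXiv:2611.02320.

\bibitem{BM} B.~Bhatt and A.~Mathew. The arc-topology. {\em Duke Math. J.}, 170, 2021.

\bibitem{CD} D.-C.~Cisinski and F.~D\'eglise. Integral mixed motives in equal characteristic. {\em Doc. Math.}, Extra volume for A.~Merkurjev, 2015.

\bibitem{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly. Milnor excision for motivic spectra. {\em J. Reine Angew. Math.}, 779, 2021.

\bibitem{EHKSY} E.~Elmanto, M.~Hoyois, A.~A.~Khan, V.~Sosnilo and M.~Yakerson. Modules over algebraic cobordism. {\em Forum Math. Pi}, 8, 2020.

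\bibitem{Ga} O.~Gabber. Affine analog of the proper base change theorem. {\em Israel J. Math.}, 87, 1994.

\bibitem{GW} B.~Guillou and C.~Weibel. Operations in \'etale and motivic cohomology. {\em Trans. Amer. Math. Soc.}, 372, 2019.

\bibitem{HKO} M.~Hoyois, S.~Kelly and P.~A.~{\O}stv{\ae}r. The motivic Steenrod algebra in positive characteristic. {\em J. Eur. Math. Soc.}, 19, 2017.

\bibitem{Hu} J.~Hu. Motivic Steenrod algebra and Thom obstructions without desingularization. arXiv:2609.14128.

\bibitem{Ja} J.~F.~Jardine. Algebraic homotopy theory. {\em Canad. J. Math.}, 33, 1981.

\bibitem{Ke} S.~Kelly. Voevodsky motives and $l$dh-descent. {\em Ast\'erisque}, 391, 2017.

\bibitem{MVW} C.~Mazza, V.~Voevodsky and C.~Weibel. {\em Lecture notes on motivic cohomology}. Clay Mathematics Monographs 2, 2006.

\bibitem{MV} F.~Morel and V.~Voevodsky. $\af$-homotopy theory of schemes. {\em Publ. Math. IH\'ES}, 90, 1999.

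\bibitem{Ri} J.~Riou. Algebraic K-theory, $\af$-homotopy and Riemann-Roch theorems. {\em J. Topol.}, 3, 2010.

\bibitem{To} B.~Totaro. The Chow ring of a classifying space. In {\em Algebraic K-theory}, Proc. Sympos. Pure Math. 67, 1999.

\bibitem{Via} C.~Vial. Operations in Milnor K-theory. {\em J. Pure Appl. Algebra}, 213, 2009.

\bibitem{Vis} A.~Vishik. Stable and unstable operations in algebraic cobordism. {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 52, 2019.

\bibitem{Red} V.~Voevodsky. Reduced power operations in motivic cohomology. {\em Publ. Math. IH\'ES}, 98, 2003.

\bibitem{Can} V.~Voevodsky. Cancellation theorem. {\em Doc. Math.}, Extra volume for A.~Suslin, 2010.

\bibitem{EM} V.~Voevodsky. Motivic Eilenberg-MacLane spaces. {\em Publ. Math. IH\'ES}, 112, 2010.

\bibitem{BK} V.~Voevodsky. On motivic cohomology with $\zz/l$-coefficients. {\em Ann. of Math.}, 174, 2011.

\end{thebibliography}
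\end{document}
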